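\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\ee}{\mathbf e}

\title{Finite groups of birational diffeomorphisms of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E07; 14P25; 14J26; 11E04}

\begin{document}
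\begin{abstract}
We classify up to conjugacy all finite subgroups, and all elements of finite order, of the group of birational diffeomorphisms of the real two-dimensional sphere. We give explicit normal forms and determine all coincidences among them. We also prove that two actions of a finite group are conjugate by a birational diffeomorphism as soon as they are conjugate by a birational map and by a diffeomorphism.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth real projective variety, and let $\sigma$ be the antiholomorphic involution of $X(\C)$ with fixed set $X(\R)$. Two groups of birational maps act naturally on the manifold $X(\R)$. The group $\Aut(X)$ consists of the maps which, together with their inverses, are defined at all complex points. Asking this only at the real points gives the group $\Aut(X(\R))$ of \emph{birational diffeomorphisms}. For a rational surface the second group is very large: it is $n$-transitive for every $n$ \cite{HM09} and dense in $\Diff(X(\R))$ \cite{KM09}. Moreover, rational surfaces with diffeomorphic real loci are birationally diffeomorphic \cite{BH07}.

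This paper concerns the finite subgroups of $\Aut(S(\R))$, where $S$ is the sphere. For the complex Cremona group, elements of finite order were classified by J.~Blanc \cite{Bla11}, and finite subgroups were described by I.~Dolgachev and V.~Iskovskikh \cite{DI09}. For the sphere, M.~F.~Robayo \cite{Rob16} treated the elements of prime order. She listed eight families and parametrised seven of them; for the eighth she obtained a surjection onto $\bigoplus_{b>0}\mathbb Z/2\mathbb Z$.

Later work has mostly concerned the real Cremona group $\Bir(S)$, where conjugacy is a coarser relation. E.~Yasinsky classified its subgroups of odd order \cite{Yas16} and studied the groups acting minimally on real Del Pezzo surfaces \cite{Yas22}; see also \cite{Boi26}. Its involutions were classified by I.~Cheltsov, F.~Mangolte, E.~Yasinsky and S.~Zimmermann \cite{CMYZ}, and its maximal infinite algebraic subgroups by Robayo and S.~Zimmermann \cite{RZ18}. Circle actions up to birational diffeomorphism are the subject of \cite{DP19}. These works do not classify arbitrary finite groups acting on real conic bundles, which is where most of the conjugacy classes in $\Aut(S(\R))$ come from.

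Here we classify all finite subgroups of $\Aut(S(\R))$, with no restriction on the order or the structure (Theorem~\ref{A}), and we parametrise their conjugacy classes exactly (Theorem~\ref{B}). Even in prime order this goes beyond \cite{Rob16}: it determines the eighth family, and it adds a family of reflections missing from the list given there (Remark~\ref{missing}). In composite order there are new phenomena, such as rotations of order $4$ that are not linearisable although their squares are. Finally, Theorem~\ref{C} is an equivariant version, for the sphere, of the theorem of \cite{BH07}.

The reduction to Del Pezzo surfaces and conic bundles follows \cite{Rob16}. For conic bundles we use Witt's theorem on quadratic forms over $\R(s)$; quadratic forms are also the tool of \cite{CMYZ} for involutions. To pass from birational maps to birational diffeomorphisms we use an approximation argument, an elementary instance of the technique developed in \cite{BW21}.

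Section~\ref{results} gives the normal forms and states the theorems. Section~\ref{pairs} recalls the equivariant Mori theory that we need. Sections~\ref{dp} and~\ref{cb} treat Del Pezzo surfaces and conic bundles. Section~\ref{connection} studies the links between them and completes the proofs.

\section{Results}\label{results}

Let $S\subset\Pp^3_\R$ be the quadric $x^2+y^2+z^2=w^2$. A \emph{model} is a real rational surface, affine or projective, whose real locus consists of smooth points and is diffeomorphic to the sphere. Every model is birationally diffeomorphic to $S$ \cite{BH07}. So a finite group acting faithfully on a model by birational diffeomorphisms defines a conjugacy class in $\Aut(S(\R))$.

Classically, a smooth action of a finite group $G$ on the sphere is smoothly conjugate to an orthogonal one, and the representation $G\to\Or(3)$ is unique up to conjugacy. We call this representation the \emph{type} of the action.

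Let $\tau_x,\tau_y,\tau_z\in\Or(3)$ be the changes of sign of one coordinate, and put $\rho_x=\tau_y\tau_z$, $\rho_y=\tau_x\tau_z$, $\rho_z=\tau_x\tau_y$. Let $r_n$ be the rotation of angle $2\pi/n$ about the $z$-axis. Every finite subgroup of $\Or(2)\times\Or(1)$ is conjugate in this group to exactly one of the following, with $n\ge1$:
\begin{gather*}
C_n=\langle r_n\rangle,\quad C_{nv}=\langle r_n,\tau_y\rangle,\quad C_{nh}=\langle r_n,\tau_z\rangle,\quad S_{2n}=\langle r_{2n}\tau_z\rangle,\\
D_n=\langle r_n,\rho_x\rangle,\quad D_{nh}=\langle r_n,\tau_y,\tau_z\rangle,\quad D_{nd}=\langle r_{2n}\tau_z,\tau_y\rangle.
\end{gather*}
In particular, $D_{2h}$ is the group of all sign changes. The remaining finite subgroups of $\Or(3)$ are the seven irreducible, or \emph{polyhedral}, ones. In each of the next three examples, the type of the action is the given inclusion $G\subset\Or(3)$.

\begin{example}\label{ex4}
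For $\alpha,\beta>0$ with $\alpha+\beta<\pi$, let $X_{\alpha,\beta}\subset\Pp^4$ be the Del Pezzo surface of degree $4$ given by
\[u^2-v^2=\cos\alpha\,x^2+\cos\beta\,y^2+z^2,\qquad 2uv=\sin\alpha\,x^2-\sin\beta\,y^2.\]
The group $D_{2h}$ acts on $(x,y,z)$. If $\alpha=\beta$, so does $D_{4h}$, where the elements exchanging the $x$-axis and the $y$-axis also change the sign of $v$. We call a subgroup $G$ of these groups \emph{minimal} if neither $xy$ nor $xyz$ is $G$-invariant.
\end{example}

\begin{example}\label{ex2}
Let $F(t,x,y)$ define a smooth real quartic such that $\{F\le0\}\subset\Pp^2(\R)$ is a disc with $(1:0:0)$ in its interior. Let $H\subset\Or(2)$, acting on $(x,y)$, be the stabiliser of $F$. Then $H\times\langle\tau_z\rangle$ acts on the Del Pezzo surface of degree $2$
\[X_F\colon\ z^2+F(t,x,y)=0\quad\text{in }\Pp(1,1,1,2),\]
and $\tau_z$ is its Geiser involution.

If $\tau_y\in H$ and $\{F(t,x,iy)\le0\}$ consists of three discs, we call $\tau_y$ a \emph{Kowalevskaya reflection}, following the terminology of \cite{CMYZ}; similarly for the other reflections in $H$. If $C_{2v}\subset H$, write $F(0,x,y)=c_1x^4+c_2x^2y^2+c_3y^4$ and put $\Delta=c_2^2-4c_1c_3$.

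We call $G\subset H\times\langle\tau_z\rangle$ \emph{minimal} if, after an orthogonal change of $(x,y)$, one of the following holds:
\begin{enumerate}[(a)]
\item $G$ contains $\tau_z$, or $r_4$, or $C_{3v}$, or a Kowalevskaya reflection;
\item $G\supset C_{2v}$ and $\Delta<0$;
\item $G\supset D_2$, $\Delta>0$, and neither $\tau_x$ nor $\tau_y$ is a Kowalevskaya reflection.
\end{enumerate}
\end{example}

\begin{example}\label{excb}
The letters $f,f',e,e',p,\ell$ denote monic squarefree polynomials in $\R[z]$ without real roots, the polynomial $1$ being allowed. We require that
\begin{itemize}
\item $e$ and $e'$ are even;
\item the roots of $p$ are purely imaginary, so $p=\prod_j(z^2+b_j)$ with distinct $b_j>0$;
\item the roots of $\ell$ have positive real part.
\end{itemize}
Both $e$ and $p$ are real on the imaginary axis. Condition $(+)$ means that $p>0$ at the points of this axis where $e>0$. Condition $(-)$ means that $p>0$ at the points of this axis where $e<0$.

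For $G$ and $(A,B)$ as in Table~\ref{table}, the group $G$ acts linearly on the model
\[A(z)\,x^2+B(z)\,y^2+z^2=1.\]
We denote this action by $(G;A,B)$.
\end{example}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
$G$&$n=1$&$n=2$&$n\ge3$\\ \hline\hline
$C_n$&$(1,1)$&$(f,1)$&$(1,1)$\\ \hline
$C_{nv}$&$(f,1)$&$(f,f')$&$(f,f)$\\ \hline
$C_{nh}$&$(p,p)$&$(pe,p)$ with $(-)$&$(p,p)$\\ \hline
$S_{2n}$&$(p,p)$&$(p\,\ell(z),\,p\,\ell(-z))$&$(p,p)$\\ \hline
$D_n$&$(p,1)$&$(pe,p)$ with $(+)$&$(1,1)$\\ \hline
$D_{nh}$&$(e,p)$ with $(+)$&$(e,e')$&$(e,e)$\\ \hline
$D_{nd}$&$(e,p)$ with $(-)$&$(f(z),f(-z))$&$(e,e)$\\ \hline
\end{tabular}
\medskip
\caption{The pairs $(A,B)$.}\label{table}
\end{table}

Let $\mathcal M$ be the group of maps $z\mapsto\pm\frac{z+c}{cz+1}$ with $-1<c<1$. It is the stabiliser of the interval $I=[-1,1]$ in $\mathrm{PGL}(2,\R)$.

\begin{theorem}\label{A}
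Every finite subgroup of $\Aut(S(\R))$ is conjugate to a group in one of the following families:
\begin{enumerate}[$(1)$]
\item a subgroup of $\Or(3)$ acting on $S$;
\item a minimal group acting on a surface $X_{\alpha,\beta}$;
\item a minimal group acting on a surface $X_F$;
\item an action $(G;A,B)$ of Table~$\ref{table}$ with $(A,B)\ne(1,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{B}
No conjugacy class belongs to two of these families. The conjugacy classes in the four families are parametrised respectively by:
\begin{enumerate}[$(1)$]
\item the conjugacy classes of finite subgroups of $\Or(3)$;
\item the triples $(\alpha,\beta,G)$ with $\alpha\le\beta$, where $G$ is taken up to conjugacy in $D_{4h}$ if $\alpha=\beta$;
\item the isomorphism classes of pairs $(X_F,G)$;
\item the triples $(G;A,B)$, modulo the equivalence relation generated by the following.
\begin{enumerate}[\rm(i)]
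\item For $C_2$ and $C_{nv}$: moving the roots of $f$, and at the same time those of $f'$, by an element of $\mathcal M$.
\item Exchanging $x$ and $y$. This swaps $f,f'$ for $C_{2v}$ and $e,e'$ for $D_{2h}$, and replaces $f(z)$ by $f(-z)$ for $D_{2d}$. For $D_2$, it reverses the sign of $p$ on the part of the imaginary axis where $e<0$.
\item For $m=z^2+b$ with $b>0$:
\begin{gather*}
(C_2;m,1)\sim(D_1;m,1),\qquad (C_{2v};m,1)\sim(D_{1h};m,1),\\
(C_{2h};m,1)\sim(D_{1d};1,m).
\end{gather*}
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rigid}
Let $G\subset\Or(3)$ be finite. If $G$ is trivial, polyhedral, or conjugate to $C_n$ or $D_n$ with $n=3$ or $n\ge5$, then the subgroups of $\Aut(S(\R))$ of type $G$ form a single conjugacy class. Otherwise they form continuum many.
\end{corollary}

\begin{corollary}\label{elements}
An element of finite order of $\Aut(S(\R))$ is conjugate to an element of $\Or(3)$ or to one of the following:
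\begin{enumerate}[\rm(a)]
\item $\tau_x$ on $X_{\alpha,\beta}$, or $r_4$ on $X_{\alpha,\alpha}$;
\item $\tau_z$, a Kowalevskaya reflection, $r_4$ or $r_3\tau_z$ on $X_F$;
\item a generator of $C_2$, $C_{1v}$, $D_1$, $S_{2n}$, or $C_{nh}$ with $n$ odd, in family $(4)$.
\end{enumerate}
Two elements of finite order are conjugate if and only if they have the same type and generate conjugate subgroups.
\end{corollary}

\begin{theorem}\label{C}
Two injective homomorphisms from a finite group to $\Aut(S(\R))$ are conjugate in $\Aut(S(\R))$ if and only if they are conjugate both in $\Bir(S)$ and in $\Diff(S(\R))$.
\end{theorem}

\begin{remark}\label{missing}
Apart from the Kowalevskaya reflections, the elements of prime order above are those of \cite[Theorem 1]{Rob16}. The moduli for $C_2$ and $C_{1v}$, and the first identification in (iii), are also found there. The eighth family of that paper consists of $C_{1h}$, $S_2$ and $D_1$ with $p\ne1$. By Theorem~\ref{B}, it is parametrised by three copies of the set of non-empty finite subsets of $\R_{>0}$.

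Kowalevskaya reflections do occur (Example~\ref{kow}), and by Theorem~\ref{B} they belong to none of the eight families. The last lemma of \S4.4 in the arXiv version of \cite{Rob16} excludes them by identifying two automorphisms that act in the same way on the real Picard group. However, the action on that group need not be faithful.
\end{remark}

\section{Surface automorphisms and pairs}\label{pairs}

From now on $G$ is a finite group acting faithfully, and $\Pic(X)$ denotes the real Picard group. A \emph{Mori fibration} is a smooth projective real rational surface $X$ with a regular action of $G$, which is either a Del Pezzo surface with $\rk\Pic(X)^G=1$, or is equipped with an equivariant conic bundle $X\to\Pp^1$ and has $\rk\Pic(X)^G=2$. Its \emph{degree} is $K_X^2$.

\begin{lemma}\label{basic}
Let $X$ be a smooth projective model.
\begin{enumerate}[\rm(a)]
\item $X$ has no real $(-1)$-curve, and is obtained from $S$ by successive blow-ups of pairs of conjugate non-real points. So $K_X^2$ is even and $\rk\Pic(X)=5-K_X^2/2$.
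\item A $G$-equivariant conic bundle $\mu\colon X\to\Pp^1$ has exactly two real singular fibres. In a suitable coordinate $z$ they lie over $\pm1$, we have $\mu(X(\R))=I$, and $G$ acts by $z\mapsto\epsilon(g)z$ for a character $\epsilon\colon G\to\{\pm1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A real $(-1)$-curve would give a M\"obius band in $X(\R)$. The only minimal real rational surface whose real locus is a sphere is $S$ \cite{Com12}.

(b) By (a), a real singular fibre is a pair of conjugate lines. So all critical points of $\mu$ on $X(\R)$ are non-degenerate local extrema, and by the Euler characteristic there are two. As the real fibres are connected, the image is an interval. A finite subgroup of $\mathcal M\cong\R\rtimes\{\pm1\}$ is conjugate into $\{z\mapsto\pm z\}$.
\end{proof}

\begin{prop}\label{mmp}
An action of $G$ on a model is conjugate, by a birational diffeomorphism, to the action on a Mori fibration which is a model. If $G$ preserves a fibration in conics defined at all real points, this fibration can be taken as the conic bundle.
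\end{prop}
\begin{proof}
We may start from a smooth projective model $X$. Resolve equivariantly the closure of the graph of $(g)_{g\in G}\colon X\dasharrow X^{|G|}$, and the indeterminacy of the fibration if one is given. This changes nothing over a neighbourhood of $X(\R)$. Then run the equivariant minimal model program \cite{Isk80}, over $\Pp^1$ if a fibration is given. By Lemma~\ref{basic}, no real point lies on a contracted curve.
\end{proof}

We use the Sarkisov program in the following form; see \cite[Theorems 2.5 and 2.6]{Isk96}, and \cite[\S7]{DI09}, \cite[\S2]{CMYZ} for the version with a group.

\begin{thm}\label{sarkisov}
An equivariant birational map between Mori fibrations is a composition of equivariant isomorphisms and of links of two kinds.
\begin{enumerate}[\rm(a)]
\item An \emph{elementary transformation} of a conic bundle blows up an orbit of $G\times\langle\sigma\rangle$ which avoids the singular fibres and has at most one point on each fibre, and contracts the fibres through it. It preserves the degree.
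\item A \emph{link through $Z$} is given by a Del Pezzo surface $Z$ with $\rk\Pic(Z)^G=2$. Its two \emph{sides} come from the two extremal contractions of $Z$. Each side is a conic bundle on $Z$, or a Del Pezzo surface of invariant rank one onto which $Z$ contracts.
\end{enumerate}
The links can be chosen so that each one blows up only base points of the map that remains to be decomposed.
\end{thm}

If the map is a birational diffeomorphism between models, the first link blows up no real point. By Lemma~\ref{basic} it then contracts no real curve. By induction, \emph{all the links are birational diffeomorphisms and all the surfaces involved are models}. This observation is used in \cite{BM14,Rob16}.

\section{Del Pezzo surfaces with $\rk\Pic(X)^G=1$}\label{dp}

In this section $X$ is a Del Pezzo surface and a model. Its degree is $8$, $6$, $4$ or $2$.

\subsection{Case: $K_X^2=8$ or $6$}

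\begin{lemma}\label{dp86}
Every finite subgroup of $\Aut(S)$ is conjugate into $\Or(3)$. A smooth projective model $Z$ with $K_Z^2=6$ has two extremal contractions, one onto $S$ and one which is a conic bundle. For $G\subset\Aut(Z)$ both are equivariant, and in suitable coordinates $G\subset\Or(2)\times\Or(1)$ and the conic bundle is $z$.
\end{lemma}
\begin{proof}
The group $\Aut(S)$ is the isometry group of hyperbolic $3$-space, realised as the unit ball, and a finite subgroup has a fixed point there.

The surface $Z$ has Picard rank $2$ and is the blow-up of two conjugate points of $S$. The planes through the real line joining these points give the conic bundle. Both contractions are equivariant, being of different kinds. The polar of this line is an invariant geodesic, so it contains a fixed point. Move this point to the origin and the geodesic to the $z$-axis.
\end{proof}

\subsection{Case: $K_X^2=4$}

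We recall some facts from \cite[\S8.6]{Dol12}. The surface $X_\C\subset\Pp^4$ is the base locus of a pencil of diagonal quadrics. The pencil contains five cones, each omitting one coordinate. The two rulings of a cone give two conic classes with sum $-K_X$, and all ten conic classes arise in this way. The five differences of these pairs, together with $K_X$, form a basis of $\Pic(X_\C)_\Q$, on which $\Aut(X_\C)$ acts faithfully. Changing the sign of one coordinate exchanges the rulings of the four cones that involve it.

The group $\Aut(X)$ was computed in other coordinates in \cite[\S4.3]{Rob16}; see also \cite{Yas22}.

\begin{prop}\label{dp4}
The Del Pezzo models of degree $4$ are the surfaces $X_{\alpha,\beta}$.
\begin{enumerate}[\rm(a)]
\item The isomorphism class of $X_{\alpha,\beta}$ determines, and is determined by, the unordered pair $\{\alpha,\beta\}$. The automorphism group is $D_{2h}$ if $\alpha\ne\beta$, and $D_{4h}$ if $\alpha=\beta$.
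\item It acts on $K_X^\perp\subset\Pic(X)_\Q$ by the sum of the two characters by which it acts on $xy$ and on $xyz$. So $\rk\Pic(X)^G=1$ if and only if $G$ is minimal.
\item There are exactly two real conic bundles, and an automorphism exchanges them if and only if it changes the sign of $xy$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $X$ as the blow-up of $S$ in two conjugate pairs. The six classes of plane sections through two of the four points form three pairs, each preserved by $\sigma$. The other two pairs contain the two rulings of $S$, and are exchanged by $\sigma$. So we can choose diagonalising coordinates $x,y,z,\omega=u+iv,\omega'=u-iv$, with $x,y,z,u,v$ real. Then $X$ is defined by
\[\omega^2=c_1x^2+c_2y^2+c_3z^2\]
and the conjugate equation. Smoothness means that the $c_j$ are pairwise independent over $\R$, and we may scale so that $|c_j|=1$.

If the $c_j$ do not lie in an open half-plane, the right-hand side has four simple zeros in $\Pp^2(\R)$. Then $X(\R)$ is a double cover of $\Pp^2(\R)$ branched at these points, of Euler characteristic $-2$. So they do lie in a half-plane, and we may take $(c_1,c_2,c_3)=(e^{i\alpha},e^{-i\beta},1)$. Conversely, for this choice $u\ne0$ on $X(\R)$, and the direction of $(x,y,z)/u$ identifies $X(\R)$ with the sphere. As $X(\R)$ is connected, $X$ is rational.

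(a) An isomorphism permutes the vertices of the cones. So it is monomial in $x,y,z$, and sends $\omega$ to a multiple of $\omega$ or of $\omega'$. It therefore carries one triple $\{c_j\}$ to the other by a rotation or a reflection of the circle, which must match the middle points. This gives (a).

(b), (c) Let $\delta_z$ and $\delta_\omega$ be the differences of the conic classes of the cones $2uv=\sin\alpha\,x^2-\sin\beta\,y^2$ and $\omega^2=c_1x^2+c_2y^2+z^2$. The first cone has signature $(2,2)$, so its rulings are real. Since $\rk\Pic(X)=3$, the classes $\delta_z$ and $\delta=\delta_\omega+\sigma\delta_\omega$ form a basis of $K_X^\perp$, and no other conic class is real. Sign changes act on $\delta_z$ as on $xy$, and on $\delta$ as on $xyz$.

If $\alpha=\beta$, it remains to see that $\kappa\colon(x,y,z,u,v)\mapsto(y,x,z,u,-v)$ fixes $\delta_z$ and $\delta$. It preserves the plane $u=x+y=0$ of the first cone, so it fixes $\delta_z$. The real structure $\kappa\sigma$ preserves the second cone, and for it this cone is given by the real form $\omega^2-z^2-2\,\mathrm{Re}(e^{i\alpha}x^2)$, of signature $(2,2)$. Hence $\kappa\sigma\delta_\omega=\delta_\omega$, and so $\kappa\delta=\delta$.
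\end{proof}

For $b>0$ put
\[Y_b\colon\ (z^2+b)x^2+y^2+z^2=1,\qquad \theta(x,y,z)=(z/\sqrt b,\ y,\ \sqrt b\,x).\]
The involution $\theta$ preserves $Y_b$. It commutes with $\tau_y$ and conjugates $\tau_x$ to $\tau_z$.

\begin{lemma}\label{twobundles}
Suppose that $G$ preserves both real conic bundles of $X_{\alpha,\beta}$ and has invariant Picard rank $2$. Then either the two conic bundles are equivariantly isomorphic, or they are the projections $z$ and $x$ of a surface $Y_b$, with $G\subset D_{2h}$ acting non-trivially on $y$.
\end{lemma}
\begin{proof}
If $G$ acts diagonally on $X_{\alpha,\beta}$, then $\tau_x$ commutes with $G$ and exchanges the conic bundles. Otherwise $\alpha=\beta$. Put $\xi=(x+y)/\sqrt2$ and $\eta=(x-y)/\sqrt2$. In the chart $u=1$ the surface is
\[z^2+\cos\alpha\,(\xi^2+\eta^2)+\sin^2\alpha\ \xi^2\eta^2=1,\]
and the conic bundles are $\xi$ and $\eta$. In the coordinates $(\eta\sin\alpha/\sqrt{\cos\alpha},\ z,\ \xi\sqrt{\cos\alpha})$ this is $Y_b$ with $b=\cot^2\alpha$. The stabiliser of $xy$ consists of the sign changes of $\xi,\eta,z$. By Proposition~\ref{dp4}(b), $G$ must change the sign of $z$, which is the middle coordinate of $Y_b$.
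\end{proof}

\subsection{Case: $K_X^2=2$}

\begin{prop}\label{dp2}
The Del Pezzo models of degree $2$ are the surfaces $X_F$, where the coordinates can be chosen so that $\Aut(X_F)=H\times\langle\tau_z\rangle$. Up to conjugacy, $H$ is $C_1$, $C_2$, or $C_{nv}$ with $n\le4$. We have $\rk\Pic(X_F)^G=1$ if and only if $G$ is minimal.
\end{prop}
\begin{proof}
The anticanonical double cover gives an equation $z^2+F=0$. The real locus is the double of $\{F\le0\}$, so it is a sphere exactly when this region is a disc. The finite group $\Aut(X)/\langle\tau_z\rangle$ preserves the disc and fixes an interior point. An invariant scalar product then gives the coordinates of Example~\ref{ex2}. We scale so that $F(1,0,0)=-1$.

A quadratic form in $t^2$ and $x^2+y^2$ defines a singular quartic. Hence $r_n\notin H$ for $n\ge5$. If $r_n\in H$ with $n=3$ or $4$, then $F$ is such a form plus $t^{4-n}\,\mathrm{Re}(c(x+iy)^n)$ with $c\ne0$, so it is also invariant under a reflection. This gives the list of groups $H$.

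Let $U=K_X^\perp\subset\Pic(X)_\Q$. It has dimension $3$, and $\tau_z$ acts on it as $-1$. Complex conjugation acts on $H^2(X(\C),\Q)$ as minus its action on $\Pic(X_\C)_\Q$. Writing $\eu$ for the Euler characteristic, the Lefschetz formula gives
\begin{equation}\label{lef}
\mathrm{tr}(g\mid U)=\tfrac12\big(\eu(X(\C)^g)-\eu(X(\C)^{g\sigma})\big)-1.
\end{equation}
We apply this to the elements of $H$.

\emph{The half-turn $\rho_z$.} Here $F=-t^4+t^2F_2+F_4$, with $F_j$ a form of degree $j$ in $x,y$. The form $F_4$ is positive definite, since $\rho_z$ has only one fixed point in the disc. The fixed set in $X(\C)$ consists of two points and the genus one curve $t=0$. The region where $F(t,ix,iy)=-t^4-t^2F_2+F_4\le0$ is a star-shaped disc, so $\rho_z\sigma$ fixes a sphere. The trace is $-1$, and the eigenvalues are $1,-1,-1$.

\emph{The quarter-turn $r_4$.} The fixed sets of $r_4$ and $r_4\sigma$ lie in that of $\rho_z$, and contain its two isolated points. On the curve $t=0$, the map $r_4$ has no fixed point, since $F(0,1,\pm i)\ne0$ and $r_4$ exchanges the two points over $(0:1:\pm i)$. On the same curve $r_4\sigma$ is an antiholomorphic involution, so it fixes a union of circles. The trace is $-1$, and the eigenvalues are $-1,i,-i$.

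\emph{A reflection $\tau_y$.} It fixes a genus one curve and two points. So by \eqref{lef} its trace is $-\eu(\Omega)$, where $\Omega=\{F(t,x,iy)\le0\}$. A smooth real quartic has at most four ovals, and only two if they are nested. Thus the trace is $-3$ exactly when $\Omega$ consists of three discs. The trace is never $3$: otherwise $\tau_y$ would descend along $X\to S$, whereas no involution of $S$ fixes a curve of genus one.

\emph{The rotation $r_3$.} It fixes two real points and one point over each of $(0:1:\pm i)$. The map $r_3\sigma$ fixes only the two real points. So the trace is $0$, and $U^{r_3}$ is a line.

We claim that a reflection $\tau\in H$ acts as $-1$ on this line. Otherwise $\Pic(X)^{\langle r_3,\tau\rangle}=\Pic(X)^{r_3}$ has rank $2$, and we consider an extremal contraction. If it is birational, its target does not have degree $4$, by Proposition~\ref{dp4}(a). So $\tau$ descends to $S$ by Lemma~\ref{dp86}, which we have just excluded. If it is a conic bundle, then $r_3$ acts trivially on the base by Lemma~\ref{basic}, and preserves each component of the four non-real singular fibres. Then $\Pic(X)^{r_3}$ has rank greater than $2$. This proves the claim.

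\emph{The group $C_{2v}$.} Write $F=\Phi(t^2,x^2,y^2)$, where $\Phi(t_0,t_1,t_2)$ defines a smooth conic. The region $\Omega$ is glued from four copies of the part of the triangle $\{t_0,t_1\ge0\ge t_2\}$ where $\Phi\le0$. Now $\Phi$ is negative at the vertex $(1:0:0)$ and positive at the other two vertices. So the conic crosses once each side through $(1:0:0)$. It crosses the third side twice if $\Delta>0$, and not at all if $\Delta<0$. Being connected, it has no closed component inside the triangle.

If $\Delta<0$, it follows that $\Omega$ is a disc. If $\Delta>0$, the two ways of joining the four crossings by disjoint arcs show that $\Omega$ is either three discs or the complement of two discs. So $\tau_x$ and $\tau_y$ both have trace $-1$ if $\Delta<0$, and each has trace $-3$ or $1$ if $\Delta>0$.

We can now decide when $U^G=0$. This holds if $\tau_z\in G$. Otherwise $G$ embeds in $H$, and the eigenvalues above give the following.
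\begin{itemize}
\item $U^G\ne0$ for $C_1,C_2,S_2,D_1,C_3,D_3,S_4$.
\item $U^G=0$ for $C_{3v},C_4,C_{4v},D_4$.
\item For $C_{1v}$, we have $U^G=0$ exactly when $\tau_y$ is a Kowalevskaya reflection.
\item The group $D_{2d}$ has the same invariants as its subgroup $C_{2v}$, because $U^{r_4\tau_z}=U^{\rho_z}$.
\end{itemize}
There remain the four groups $\langle\tau_x\tau_z^j,\tau_y\tau_z^k\rangle$, for which we average the traces. If $\Delta<0$, only $C_{2v}$ has $U^G=0$. If both reflections have trace $1$, only $D_2$ does. If one of them has trace $-3$, then $U^G=0$ exactly for the groups containing it. This is the list of Example~\ref{ex2}.
\end{proof}

\begin{example}\label{kow}
Let $F=x^4+3x^2y^2+y^4+2t^2(x^2-y^2)-t^4$. The conic $\Phi$ is smooth and transverse to the coordinate triangle, so the quartic is smooth. The region $\{F\le0\}$ is a star-shaped disc, and $\Delta=5$. The function $F(t,x,iy)$ is negative at $(1:0:0)$ and at $(0:1:1)$, and is at least $3$ on the circle $t=1$, $x^2+y^2=4$. So $\Omega$ is disconnected, hence consists of three discs. Thus $\tau_y$ is a Kowalevskaya reflection.
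\end{example}

\section{Conic bundle case}\label{cb}

Put $h=1-z^2$ and $L=\R(z)$. Let $R\subset L$ be the principal ideal domain of functions without poles on $I$. We write $q(\cdot,\cdot)$ for the bilinear form of a quadratic form $q$, and $\langle a_1,\dots,a_r\rangle$ for a diagonal form.

\subsection{Algebraic description}

Let $G\subset\Or(2)\times\Or(1)$, and let $\epsilon$ be the second projection. The group acts on $L$ by $z\mapsto\epsilon(g)z$. It acts semilinearly on $L^3$, through $\Or(2)$ on the basis vectors $\ee_1,\ee_2$, and fixing $\ee_3$.

A binary form $Q=Q_z(x,y)$ over $R$ is \emph{admissible} if it is $G$-invariant, and positive definite for all $z\in I$ and for all but finitely many $z\in\R$. We attach to it the ternary form $q=Q\perp\langle-h\rangle$ and the surface
\[X_Q\colon\ Q_z(x,y)=1-z^2,\]
taken over the open subset of the affine line where $Q$ is regular and non-degenerate. The map $(v,z)\mapsto(Q_z^{1/2}v,z)$ identifies $X_Q(\R)$ equivariantly with the unit sphere.

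\begin{lemma}\label{form}
Let $\mu\colon X\to\Pp^1$ be a $G$-equivariant conic bundle on a smooth projective model, with $z$ and $\epsilon$ as in Lemma~$\ref{basic}$. There are an embedding $G\subset\Or(2)\times\Or(1)$, an admissible form $Q$, and an equivariant birational diffeomorphism $X\dasharrow X_Q$ over the $z$-line.
\end{lemma}
\begin{proof}
Over $R$, the relative anticanonical embedding presents $X$ as a conic $q=0$ in $\Pp(V)$. Here $V$ is a free $R$-module of rank $3$ with a semilinear action of $G$, and $\det q$ is $h$ times a unit. Choose the sign of $q$ so that $q_z$ has signature $(2,1)$ for $|z|<1$. Then $q_{\pm1}$ is positive semidefinite of rank $2$. Each element of $G$ multiplies $q$ by a positive unit, so after averaging $q$ is invariant.

For $z\in I$, the non-zero vectors with $q_z\le0$ form two opposite convex cones. Choose one of them, $\Lambda_z$, continuously in $z$. After twisting the action on $V$ by a sign character, $G$ preserves this choice.

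We construct an invariant $v\in V$ with $v(z)\in\Lambda_z$ and $q(v)/h<0$ on $I$. Take $v_0\in V$ with $v_0(\pm1)\in\Lambda_{\pm1}$. These two values span the kernels of $q_{\pm1}$, so $q(v_0,\cdot)$ is divisible by $h$. At $\pm1$, the function $q(v_0)/h$ has the sign of $\det q/h$, which is negative. By convexity and a partition of unity, there is a continuous section $w$, vanishing near $\pm1$, such that $v=v_0+hw$ satisfies our conditions apart from invariance. Since
\[q(v)/h=q(v_0)/h+2q(v_0,w)+hq(w),\]
they persist when $w$ is approximated uniformly by polynomials. By convexity, and by the sign computation at $\pm1$, they also persist when $v$ is averaged over $G$.

Divide $q$ by the invariant unit $-q(v)/h$. The linear form $q(v,\cdot)/h$ now takes the value $-1$ on $v$, so $V=N\oplus Rv$ with $N=v^\perp$. The restriction $Q$ of $q$ to $N$ is unimodular, hence positive definite on $I$.

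Let $W$ be the fibre of $N$ at $0$, viewed as an orthogonal representation of $G$. Since $I$ contracts equivariantly to $0$, the vector bundle $N$ has a continuous equivariant trivialisation with fibre $W$. Approximating it by polynomials and averaging gives $N\cong R\otimes W$. This identifies $X$ with $X_Q$ near the real points, and $G\to\Or(W)\times\Or(1)$ is injective because the action is faithful. Finally, $X$ has no real point over $|z|>1$, so $Q_z$ is positive definite for almost all such $z$.
\end{proof}

\subsection{Birational maps and birational diffeomorphisms}

Two admissible forms $Q,Q'$ for the same group are \emph{equivalent} if there is a $G$-equivariant similitude $(L^3,q)\to(L^3,q')$.

\begin{prop}\label{approx}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item the forms $Q$ and $Q'$ are equivalent;
\item there is an equivariant birational map $X_Q\dasharrow X_{Q'}$ over the $z$-line;
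\item there is such a map which is a birational diffeomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly (a) and (c) each imply (b). Assume (b). The isomorphism of conics over $L$ is induced by a matrix $M$ with $q'\circ M=\lambda q$, and $M$ is unique up to a scalar. There is exactly one choice with $\det M=\lambda$. By uniqueness this choice is equivariant, which proves (a). Taking determinants gives $\lambda=\det Q'/\det Q$, an invariant positive unit of $R$. We now modify $M$ to obtain (c).

\emph{Step 1: we may assume that $M\ee_3\in R^3$.} The invariant vector $v_0=M\ee_3$ satisfies $q'(v_0)=-\lambda h$. So does $v_1=\pm\sqrt\lambda\,\ee_3$, which is real analytic on $I$. Since $q'(v_0-v_1)+q'(v_0+v_1)=-4\lambda h$, we can choose the sign so that $q'(v_0-v_1)$ is not identically zero.

Let $d\ne0$ be an invariant polynomial such that $dv_0$ is polynomial. The image of $v_0$ under the $q'$-reflection in a vector $\nu$ is $P(\nu)/D(\nu)$, where
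\[P(\nu)=q'(\nu)\,dv_0-2q'(dv_0,\nu)\,\nu,\qquad D(\nu)=d\,q'(\nu).\]
Both are polynomials in $\nu$ with coefficients in $R$. For the invariant analytic vector $\nu_1=d(v_0-v_1)$, this image is $v_1$. So the non-zero analytic function $D(\nu_1)$ divides $P(\nu_1)$.

Choose an invariant polynomial $\Pi\ne0$ which is divisible by $D(\nu_1)$ in the ring of analytic functions on $I$. By Hermite interpolation, $\nu_1$ is a polynomial vector plus $\Pi$ times an analytic vector. Approximate the latter uniformly by polynomials and average over $G$. This gives invariant polynomial vectors $\nu=\nu_1+\Pi\psi$ with $\psi$ analytic and arbitrarily small on $I$. For small $\psi$, the function $D(\nu)$ is $D(\nu_1)$ times a nowhere vanishing function, and $P(\nu)$ is still divisible by $D(\nu_1)$. So $P(\nu)/D(\nu)$ has no pole on $I$. Compose $M$ with the reflection in $\nu$, which is equivariant and defined over $L$.

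\emph{Step 2: then $M\in\mathrm{GL}(3,R)$.} Put $v=M\ee_3$. Since $q'(v)=-\lambda h$ and $q'_{\pm1}$ is semidefinite, $v(\pm1)$ lies in the kernel of $q'_{\pm1}$. As in Lemma~\ref{form}, we get $R^3=N\oplus Rv$, with $N=v^\perp$ positive definite on $I$. Now $M$ restricts to an isometry from $(L^2,\lambda Q)$ to $(N\otimes L,q')$. Both forms are positive definite on the compact interval $I$. Hence, in bases over $R$, this isometry and its inverse have bounded entries, and so have no poles on $I$.

Thus $M$ gives an isomorphism of conic bundles over a neighbourhood of $I$.
\end{proof}

\begin{corollary}\label{sametype}
Consider two equivariant conic bundles on smooth projective models, with actions of the same type. If there is an equivariant birational map between them preserving the fibrations, then there is one which is a birational diffeomorphism.
\end{corollary}
\begin{proof}
Identify the bases by the given map. The intervals and the characters $\epsilon$ then agree. The types $W\oplus\epsilon$ and $W'\oplus\epsilon$ are isomorphic, so $W\cong W'$. Apply Lemma~\ref{form} and Proposition~\ref{approx}.
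\end{proof}

\subsection{Normal forms}

We use Witt's theorem \cite{Wit37}: \emph{two non-degenerate quadratic forms over $\R(s)$ are isometric if they have the same rank, the same determinant modulo squares, and the same signature at all but finitely many real values of $s$}. Below, statements about signs are understood up to finitely many points.

\begin{prop}\label{normal}
For each group $G$ of Table~$\ref{table}$, every admissible form is equivalent to exactly one of the forms $Ax^2+By^2$ listed for $G$.
\end{prop}
\begin{proof}
Let $k=L^G=\R(s)$, where $s=z$ if $\epsilon=1$ and $s=z^2$ otherwise. We use two elementary facts.
\begin{itemize}
\item A unit of $R$ which lies in $k$ and is positive for real $z$ is, modulo $k^{*2}$, a unique $f$ if $\epsilon=1$, and a unique $e$ if $\epsilon\ne1$.
\item If $\epsilon\ne1$, the half-line $s<0$ corresponds to the imaginary $z$-axis. A sign function on it, with finitely many changes and positive near $0$, is the sign of a unique $p$.
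\end{itemize}
If $n\ge2$, an equivariant similitude preserves the fixed line $L\ee_3$ of $r_n$, and multiplies $\ee_3$ by an element of $k$. So in this case equivalence is the same as equivariant isometry of the binary forms.

\emph{Case $n\ge3$.} Here $Q=a(x^2+y^2)$ with $a\in k$. An equivariant map multiplies $x+iy$ by some $c\in\C(z)^*$, and multiplies $a$ by $c\bar c$, where the bar conjugates the coefficients. The possibilities are:
\begin{itemize}
\item for $C_n$, any $c$, and $c\bar c$ is any positive function of $z$;
\item for $C_{nv}$, $D_{nh}$ and $D_{nd}$, $c\in k$, and $c\bar c$ is any square in $k$;
\item for $C_{nh}$ and $S_{2n}$, $c\in\C(s)$, and $c\bar c$ is any function positive for all real $s$;
\item for $D_n$, $c=c_1+izc_2$ with $c_j\in k$, and by Witt's theorem $c\bar c=c_1^2+sc_2^2$ is any function positive for $s>0$.
\end{itemize}
This gives the last column of the table.

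\emph{The groups $C_{2v}$, $D_{2h}$, $D_{2d}$.} The forms and the equivariant maps are diagonal. For the first two groups, the two coefficients are independent elements of $k$, taken modulo squares. For $D_{2d}$ we have $Q=\langle a(z),a(-z)\rangle$, with $a$ taken modulo $L^{*2}$.

\emph{The groups $C_2$, $C_{2h}$, $D_2$.} For $C_2$, Witt's theorem shows that the determinant $f$ is the only invariant.

For $C_{2h}$, we are classifying the forms $Q$ over $k$. The invariants are the determinant $e$ and the signature on $s<0$. The signature is $0$ where $e<0$. Where $e>0$ it is $\pm2$, and it is $2$ near $0$. So it is the signature of $\langle pe,p\rangle$ for a unique $p$ satisfying $(-)$.

For $D_2$, by Galois descent we are classifying the restrictions of $Q$ to the $k$-space $k\ee_1\oplus kz\ee_2$ of $\rho_x$-invariants. The determinant is $se$. On $s<0$ the signature is $0$ where $e>0$, and $\pm2$ where $e<0$. So it is the signature of $\langle pe,sp\rangle$ for a unique $p$ satisfying $(+)$.

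\emph{The group $S_4$.} Let $J$ be the matrix of $r_4$ on $\R^2$, and let $\Sigma=\mathrm{diag}(1,-1)$. The equivariant endomorphisms of $L^2$ form the algebra
\[\mathcal D=\{M\mid M(-z)=JM(z)J^{-1}\}=k\oplus kJ\oplus kz\Sigma\oplus kzJ\Sigma.\]
This is the quaternion algebra $(-1,s)$ over $k$. Its reduced norm is the determinant, and is positive definite for $s<0$. The invariant forms are the symmetric matrices in $\mathcal D$. So $\det Q$ is positive for all real $s$, and we can write
\[\det Q=\ell(z)\ell(-z)\,p^2N^2\]
with unique $\ell$ and $p$, and with $N\in k$ positive for $s<0$. Replacing $Q$ by $M^tQM$ multiplies $\det Q$ by $(\det M)^2$. Hence $\ell$ and $p$ are invariants, and the form in the table realises them.

Conversely, suppose that $\det Q'=N^2\det Q$ with $N$ positive for $s<0$. Put $\xi=JQ$ and $\xi'=JQ'$. Then $\xi'$ and $N\xi$ are pure quaternions with the same square $-\det Q'$. By the Skolem--Noether theorem, $\xi'=NM^{-1}\xi M$ for some $M\in\mathcal D^*$. Since $JM^t=(\det M)M^{-1}J$, this means that
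\[Q'=\lambda M^tQM,\qquad\lambda=N/\det M.\]
The function $\lambda$ is positive for $s<0$, because $N$ and $\det M$ are. It is positive for $s>0$, because $Q$ and $Q'$ are positive definite there. By Witt's theorem, $\lambda=c_1^2+c_2^2\det Q$ with $c_j\in k$. The element $C=c_1+c_2\xi$ commutes with $\xi$ and has determinant $\lambda$, so $C^tQC=\lambda Q$. Thus $Q'=(CM)^tQ(CM)$.

\emph{The groups $C_1$, $C_{1h}$, $S_2$, $D_1$.} By Galois descent, we are classifying up to similarity the ternary forms over $k$ obtained by restricting $q$ to the $G$-invariant vectors. Scale such a form to have determinant $1$. Witt's theorem then shows that the only invariant is the set of real $s$ where it is definite.

For real $z$ this set is $|z|>1$, which settles $C_1$. For small $s<0$, the form is definite for $S_2$ and indefinite for $C_{1h}$ and $D_1$, since $Q_0$ is positive definite. So the invariant is the finite set of points $s<0$ where definiteness changes. For $C_{1h}$, $S_2$ and $D_1$, the table gives
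\[\langle p,p,-h\rangle,\qquad\langle sp,sp,-h\rangle,\qquad\langle p,s,-h\rangle.\]
In each case this finite set is the set of roots of $p$.

\emph{The groups $C_{1v}$, $D_{1h}$, $D_{1d}$.} Here $Q=\langle a,c\rangle$ with $a,c\in k$. An equivariant similitude preserves the eigenspaces of $\tau_y$, and we can scale it to fix $\ee_2$. By descent, the equivalence class is therefore the isometry class over $k$ of $c\langle a,-h\rangle$ for $C_{1v}$ and $D_{1h}$, and of $c\langle sa,-h\rangle$ for $D_{1d}$.

The determinant recovers $a$ modulo squares, that is, $f$ or $e$. The signature for real $z$ is prescribed, which settles $C_{1v}$. On $s<0$, the signature records the sign of $c$ where $e<0$ for $D_{1h}$, and where $e>0$ for $D_{1d}$. This is the sign of a unique $p$ satisfying $(+)$, respectively $(-)$.
\end{proof}

The case $G=C_1$, with Proposition~\ref{approx}, shows that each $X_Q$ is birationally diffeomorphic to $S$. In particular, the surfaces of Example~\ref{excb} are models.

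\begin{corollary}\label{fibred}
Two groups $(G;A,B)$ and $(G';A',B')$ of Table~$\ref{table}$ are conjugate by a birational diffeomorphism preserving the fibration if and only if they are related by the operations {\rm(i)} and {\rm(ii)} of Theorem~$\ref{B}$.
\end{corollary}
\begin{proof}
Such a map preserves $\epsilon$ and the type. So $G=G'$, and the induced automorphism of $G$ is the conjugation by an element of the normaliser of $G$ in $\Or(2)\times\Or(1)$. On the base, the map acts by an element of $\mathcal M$, which is $z\mapsto\pm z$ if $\epsilon\ne1$. By Propositions~\ref{approx} and~\ref{normal}, it remains to compute the effect of these two changes of coordinates on the parameters.

An element of $\mathcal M$ multiplies $h$ by the square of a unit. When $\epsilon=1$, it therefore just moves the roots of $f$ and $f'$, which is (i). When $\epsilon\ne1$, the map $z\mapsto-z$ changes the parameters only for $D_{2d}$, where it acts as in (ii).

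Now consider the normaliser in $\Or(2)$. It does not change the form if $n\ge3$. It does not change the parameters for $S_4$, as they depend only on $\det Q$. It centralises $G$ if $n=1$, and for $C_2$ and $C_{2h}$. For the four remaining groups, it is generated by sign changes and by the exchange of $x$ and $y$, whose effect is (ii). For $D_2$, this is because the exchange replaces $\langle pe,sp\rangle$ by $\langle p,spe\rangle$, which has the opposite signature where $s<0$ and $e<0$.
\end{proof}

\section{Connection between families}\label{connection}

\begin{lemma}\label{links}
Consider a link through a Del Pezzo surface $Z$.
\begin{enumerate}[\rm(a)]
\item If $K_Z^2\le2$, the two sides are equivariantly isomorphic.
\item If $K_Z^2=3$ and one side has degree at most $4$, then one side is a conic bundle on $Z$, and the other is a Del Pezzo surface of degree $4$ of which $Z$ is the blow-up at a real fixed point.
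\item If $K_Z^2=4$ and one side is a conic bundle, so is the other.
\item If $Z$ is a model and $K_Z^2>2$, then either $K_Z^2=6$ and the sides are as in Lemma~$\ref{dp86}$, or $K_Z^2=4$. In the second case both sides are $S$, or they are two conic bundles as in Lemma~$\ref{twobundles}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Bertini or Geiser involution commutes with $G$ and acts as $-1$ on $K_Z^\perp$. So it exchanges the two extremal rays.

(b), (c) On a cubic surface, $\gamma\mapsto-K_Z-\gamma$ exchanges conic classes and lines. In degree $4$ it permutes the conic classes. These classes, when invariant, define the extremal contractions.

(d) The degree of a model is even, and $S$ has Picard rank one. By Lemma~\ref{dp86}, a model of degree $6$ never has invariant rank one. So if $K_Z^2=4$, a side which is not a conic bundle is $S$. Now use (c).
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}

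\begin{proof}[Proof of Theorem $\ref{A}$]
By Proposition~\ref{mmp}, we may assume that $G$ acts on a Mori fibration which is a model. For a Del Pezzo surface, Lemma~\ref{dp86} and Propositions~\ref{dp4} and~\ref{dp2} give the families (1), (2) and (3). For a conic bundle, Lemma~\ref{form} and Propositions~\ref{approx} and~\ref{normal} give an action $(G;A,B)$. It lies in family (1) if $(A,B)=(1,1)$, and in family (4) otherwise.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{B}$]
Represent each group of family (4) by a Mori conic bundle with the same fibration (Proposition~\ref{mmp}). Its degree is not $6$, since by Lemma~\ref{dp86} and Proposition~\ref{normal} this would force $(A,B)=(1,1)$. So its degree is at most $4$.

Decompose a conjugating birational diffeomorphism into links between models. No link through a model starts from family (3), since $Z$ would have degree less than $2$. A link starting from family (2) has $K_Z^2=2$, so its two sides are isomorphic. Hence these two families are disjoint from each other and from the rest, and in them conjugacy is isomorphism of pairs. With Proposition~\ref{dp4}(a), this gives (2) and (3).

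By Lemma~\ref{links}, a link starting from a conic bundle of degree at most $4$ leads to a conic bundle of the same degree. So families (1) and (4) are disjoint. Within family (1) the type is a complete invariant, which gives (1).

In family (4), elementary transformations and links with isomorphic sides give the identifications (i) and (ii), by Corollary~\ref{fibred}. Any other link replaces a group $G\subset D_{2h}$, acting on $Y_b$ and non-trivially on $y$, by $\theta G\theta^{-1}$. The subgroups of this kind that are not normalised by $\theta$ form three pairs:
\[\langle\rho_z\rangle\leftrightarrow\langle\rho_x\rangle,\qquad
\langle\tau_x,\tau_y\rangle\leftrightarrow\langle\tau_z,\tau_y\rangle,\qquad
\langle\rho_z,\tau_z\rangle\leftrightarrow\langle\rho_x,\tau_x\rangle.\]
After exchanging $x$ and $y$ for the last group, these are the identifications (iii). Conversely, $\theta$ realises them.
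\end{proof}

\begin{proof}[Proof of Corollaries $\ref{rigid}$ and $\ref{elements}$]
The non-trivial types listed in Corollary~\ref{rigid} do not occur in families (2), (3) or (4), and neither does the trivial group. The groups $C_4$ and $D_4$ are minimal on $X_{\alpha,\alpha}$ for every $\alpha$. Each remaining type has a cell of Table~\ref{table} containing continuum many classes.

The list in Corollary~\ref{elements} is the list of cyclic groups in Theorem~\ref{A}. If two generators of a cyclic group have the same type, they are equal or mutually inverse. So it suffices to conjugate each listed element to its inverse. In family (1) this is done in $\Or(3)$, and on $X_F$ by a reflection in $H$. On $X_{\alpha,\alpha}$, and for $n\ge3$ in Table~\ref{table}, it is done by $\tau_y$. For $S_4$, the map $\tau_y$ also preserves the normal form and inverts the generator.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

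We now allow links with real centres. The next lemma is a real equivariant version of a theorem of C.~Shramov and A.~Trepalin \cite{ST25}; see also \cite{Ela26,CTZ26}. We include a proof in the form that we need.

\begin{lemma}\label{torelli}
If two Mori fibrations $X,X'$ which are Del Pezzo surfaces of degree $4$ are equivariantly birational, then they are equivariantly isomorphic.
\end{lemma}
\begin{proof}
By Lemma~\ref{links}, it suffices to consider the blow-up of a real fixed point $P\in X$, followed by elementary transformations and a contraction to $X'$.

The fibres of the conic bundle on the blow-up come from the sections of $X$ by the tangent hyperplanes at $P$ to the quadrics containing $X$. This identifies the base with the pencil of quadrics. The singular fibres correspond to the five cones, and their components to the ten conic classes. Elementary transformations change neither the base nor the singular fibres. So we obtain an isomorphism between the two pencils which matches the cones, and a compatible bijection $\gamma$ between the conic classes. Both commute with $G\times\langle\sigma\rangle$.

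Diagonalising the pencils, we lift their isomorphism to an isomorphism $\phi\colon X_\C\to X'_\C$. Sign changes exchange the two classes in any even number of the five pairs. So we may assume that $\phi$ induces either $\gamma$, or $\gamma$ followed by the exchange in all five pairs. Both bijections commute with $G\times\langle\sigma\rangle$. An automorphism of $X_\C$ fixing all the conic classes is trivial, so $\phi$ commutes with $G$ and with $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{C}$]
Necessity is clear. Conversely, represent two birationally conjugate actions of the same type by Mori fibrations $X,X'$ which are models. If both have degree at least $6$, both actions are conjugate to orthogonal ones, and we are done. So assume that $K_X^2\le4$, and join $X$ to $X'$ by a chain of links.

Suppose that $X$ is a Del Pezzo surface. If it has degree $2$, then $X'$ is equivariantly isomorphic to $X$ by Lemma~\ref{links}(a). If it has degree $4$, the chain consists of Del Pezzo surfaces of degree $4$ and conic bundles of degree $3$. Since $K_{X'}^2$ is even, Lemma~\ref{torelli} applies.

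Suppose now that $X$ is a conic bundle. By Lemma~\ref{links}, the whole chain consists of conic bundles of the same degree. They are all models, because an elementary transformation preserves the singular fibres and the set of fibres with real points. Say that two of them lie in the same \emph{class} if they are related by elementary transformations and isomorphisms. By Corollary~\ref{sametype}, two members of a class with the same type are conjugate by a birational diffeomorphism.

Call a conic bundle \emph{special} if it is the projection $z$ of some $Y_b$, with $G\subset D_{2h}$ acting non-trivially on $y$. The class can change only along a link between special conic bundles, given by $\theta$. If the chain has no such link, we are done. We are also done if each class in the chain has a single type, since then every step is realised by a birational diffeomorphism. So assume that some class $\mathcal B$ in the chain has more than one type and contains a special member.

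The type is determined by $\epsilon$ and by the action on the real circle over $z=0$. When $\epsilon=1$, any general fibre over $I$ will do instead. So an elementary transformation can change the type only if $\epsilon\ne1$ and its centre is a real fixed point over $z=0$. Hence every member of $\mathcal B$ has $\epsilon\ne1$ and such a fixed point. On a special member of $\mathcal B$, the group is therefore $\langle\rho_x\rangle$ or $\langle\tau_y,\tau_z\rangle$. The link $\theta$ leads to the group $\langle\rho_z\rangle$ or $\langle\tau_x,\tau_y\rangle$. Its class $\mathcal A$ has $\epsilon=1$, and so has a single type.

We claim that each of $\mathcal A$ and $\mathcal B$ has only one special member. The singular fibres lie over $\pm1$ and $\pm i\sqrt b$, and this set determines $b$, even up to $\mathcal M$. It remains to see that the class determines the homomorphism $G\to D_{2h}$. For $|G|=2$ this follows from the above. Let $|G|=4$.
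\begin{itemize}
\item In $\mathcal A$, the element $\rho_z$ is the only half-turn, and $\tau_y$ is the only element fixing a curve of genus one.
\item In $\mathcal B$, the element $\tau_y$ generates $\ker\epsilon$. The elements $\tau_z$ and $\rho_x$ give the descended forms $\langle s+b,1,-h\rangle$ and $\langle s+b,s,-h\rangle$. These are not similar, since only the second is definite for $s<-b$.
\end{itemize}
This proves the claim, so the whole chain lies in $\mathcal A\cup\mathcal B$.

If $X$ and $X'$ lie in the same class, Corollary~\ref{sametype} applies. Otherwise, say $X\in\mathcal A$ and $X'\in\mathcal B$. Then $X$ has the type of the action on $Y_b$, and therefore so does $X'$. By Corollary~\ref{sametype}, both are conjugate to this action by birational diffeomorphisms.
\end{proof}

\end{document}
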